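\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\rate}{\mathcal{E}}
\newcommand{\pe}{p_{\rm err}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}

\title{Undecidability of Low-Rate Error Exponents \\ over Noisy Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the optimal error exponent for sending one of $M$ messages from a source to a destination across a network of independent discrete memoryless channels. For $M=2$ and pairwise reversible channels, Ling and Scarlett showed that this exponent is a maxflow. We prove that for every $M\ge3$ it is undecidable whether the exponent equals a given threshold, even for networks built from six fixed pairwise reversible channels. The same holds for the zero-rate exponent. In particular, no effectively constructible flow problem, linear program or polynomial optimization problem in the Bhattacharyya distances gives these exponents. On the positive side, we show that for acyclic networks with arbitrary channels and any fixed $M$, the exponent can be approximated to any accuracy.
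\end{abstract}

\section{Introduction}

The low-rate regime is one of the few in which optimal error exponents are known exactly, and the known formulas cover increasingly general settings:
\begin{itemize}
\item For one discrete memoryless channel (DMC), Shannon, Gallager and Berlekamp \cite{sgb} determined both the exponent for a fixed number $M$ of messages and the zero-rate exponent.
\item For two channels joined by a relay, a problem posed in \cite{hps,jogloh}, the exponent is known for pairwise reversible channels \cite{teach,multibit}, and for $M=2$ with binary-input channels \cite{binary}.
\item For an arbitrary directed graph of pairwise reversible channels, Ling and Scarlett \cite{maxflow} proved that the two-message exponent is the maxflow with the 1-hop exponents as edge capacities.
\end{itemize}
For larger $M$, the bounds in \cite{maxflow} determine the exponent within a factor of $2$, or $4$ for general channels, and an example there shows that the maxflow can be exceeded when $M=3$. The zero-rate exponent is found in \cite{maxflow} when some mincut has no back-edges. This leaves the question of what should replace the maxflow in general. One might expect a simple answer, since the Shannon capacity of every such network is also a maxflow \cite{egk}.

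In this paper, we show that no answer of this kind exists. Starting at three messages, the exact exponent is undecidable (Theorem \ref{thm:main}), and this happens within the class of channels for which the two-message problem is solved. From a finite presentation of a group we build a network and an explicit number $\theta$. The exponent equals $\theta$ if all generators of the group are nontrivial, and exceeds $\theta$ otherwise. We also show that for acyclic networks, the factor of $4$ can be replaced by an arbitrarily accurate approximation (Theorem \ref{thm:acyclic}).

\subsection{Related Work}

{\bf Low-rate relaying and feedback.} The closest work is \cite{maxflow}. Its three-message example uses a back-edge to tell the source side which wrong message is competing with the true one. That observation is our starting point, and we also use the method of chaining independent blocks from \cite{teach,multibit,maxflow}. The benefit of feedback at low rates goes back to Berlekamp \cite{berlekamp}; see \cite{by} for noisy feedback.

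{\bf Undecidability in information theory.} Li \cite{li} proved that the solvability of network coding problems with many sources and receivers is undecidable, and K\"uhne and Yashfe \cite{ky} proved related results for matroids. Both reduce from word problems, as we do. Recent work shows that Gaussian network capacity and quantum capacity are uncomputable \cite{gaussian,quantum}. Boche and Deppe \cite{bd} studied the computability of the 1-hop reliability function as a function of real channel parameters. In our setting there is a single session with three messages, so rate constraints are not available to force algebraic structure on a code. Instead, the group acts on the noise sequences that cause an error.

{\bf Groups and betting.} The undecidable problem that we start from is due to Slofstra \cite{slofstra}. Our achievability and converse arguments are modeled on a duality from economics: agents with different information either have a common prior, or can agree on a bet from which all of them expect to gain \cite{morris,samet}. We prove directly the statements that we need.

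\section{Problem Setup}

We use the model of \cite{maxflow}, with logarithms in base $2$. A network is a finite directed graph $G=(V,E)$ with a source $s$, a destination $d$, and an independent DMC $P_e$ on each edge $e$. The source holds a uniformly random message $m$ from a set of size $M$. In each of $n$ time steps, every node chooses an input for each outgoing edge, based on the outputs it received at earlier steps (and on $m$, at the source). The destination then guesses $m$. Let $\pe(n,M,G)$ be the least possible error probability. Any randomness in a protocol can be fixed to its best value, so we may take protocols to be deterministic. The fixed-$M$ and zero-rate exponents are
\begin{equation}
\rate_{M,G}=\liminf_{n\to\infty}-\frac1n\log\pe(n,M,G),\qquad
E_G(0)=\lim_{R\to0^+}\liminf_{n\to\infty}-\frac1n\log\pe(n,\lceil2^{nR}\rceil,G).
\end{equation}
A channel $P$ is \emph{pairwise reversible} \cite{sgb} if, for all inputs $x,x'$, the sum $\sum_yP(y|x)^{1-\rho}P(y|x')^\rho$ is minimized over $\rho\in(0,1)$ at $\rho=\frac12$. The negative logarithm of this sum at $\rho=\frac12$ is the \emph{Bhattacharyya distance} between $x$ and $x'$.

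Our main result is as follows.

\begin{theorem}\label{thm:main}
There are six pairwise reversible DMCs, each with rational transition probabilities and at most nine inputs, such that the following problem is undecidable for every fixed $M\ge3$. Given a network $G$ built from these channels and a positive integer $N$, with the promise that $\rate_{M,G}\ge\log N$, determine whether
\begin{equation}
\rate_{M,G}=\log N .
\end{equation}
The same is true with $E_G(0)$ in place of $\rate_{M,G}$.
\end{theorem}
\begin{proof}
Section \ref{sec:network} reduces the theorem to an achievability bound and a converse bound, which are proved in Sections \ref{sec:ach} and \ref{sec:conv}.
\end{proof}

The condition $M\ge3$ is sharp, because the maxflow theorem of \cite{maxflow} decides the problem when $M=2$.

To state the consequence for formulas, define an \emph{algebraic formula} for a number associated with $G$ to be a first-order formula over $(\mathbb R,+,\times,<)$ that defines this number, and whose constants are rationals or finite Bhattacharyya distances of the channels of $G$. This allows any finite nesting of maxima and minima of polynomials under polynomial constraints. The fixed-$M$ and zero-rate 1-hop exponents of pairwise reversible channels have such formulas when finite, and so do the maxflows built from them.

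\begin{cor}\label{cor:formula}
Fix $M\ge3$. No algorithm produces an algebraic formula for $\rate_{M,G}$ from every network $G$ that is built from the six channels and has a finite exponent. If Schanuel's conjecture holds, this remains true when formulas may also use exponentials and logarithms. Both statements also hold for $E_G(0)$.
\end{cor}
\begin{proof}
See Section \ref{sec:formula}.
\end{proof}

The second statement covers single-letter expressions in entropies and divergences whose auxiliary alphabets have computable size bounds.

Our positive result needs no symmetry assumption.

\begin{theorem}\label{thm:acyclic}
For every acyclic network $G$ and every $M\ge2$, the sequence $-\frac1n\log\pe(n,M,G)$ has a limit in $[0,\infty]$. Given $M$ and such a network with rational transition probabilities, an algorithm can decide whether the limit is finite and, if so, compute it to any prescribed accuracy.
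\end{theorem}
\begin{proof}
See Section \ref{sec:acyclic}.
\end{proof}

Theorem \ref{thm:main} concerns exact values, and its networks contain cycles. Like the example in \cite{maxflow}, they also contain noiseless edges. We do not settle whether the exponent of a network with cycles can be approximated to arbitrary accuracy, or whether the exact two-message exponent is decidable for general DMCs.

\section{Preliminaries}

\subsection{Triple Systems}

\begin{dfn}
A \emph{triple system} $(S,T)$ consists of a finite nonempty set $S$ and a family $T$ of three-element subsets that cover $S$. Its group is
\begin{equation}
\Gamma=\big\langle S \;\big|\; g^2=1\ (g\in S),\ \ gg'g''=1\ (\{g,g',g''\}\in T)\big\rangle .
\end{equation}
The system is \emph{degenerate} if some $g\in S$ equals $1$ in $\Gamma$.
\end{dfn}

Three involutions with product $1$ commute, so the order within a triple does not matter.

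We use the following result. The \emph{solution group} of a linear system $Ax=b$ over $\Z_2$ has a generator for each variable and one more generator $x_0$. All generators square to $1$, the generator $x_0$ is central, variables that occur in a common equation commute, and the product of the variables in equation $k$ equals $x_0^{b_k}$.

\begin{theorem}\label{thm:slofstra}
{\em (\cite[Thm.~2.3 and Cor.~3.3]{slofstra})} Given a linear system over $\Z_2$, it is undecidable whether $x_0=1$ in its solution group.
\end{theorem}

\begin{lemma}\label{lem:triple}
It is undecidable whether a triple system is degenerate.
\end{lemma}
\begin{proof}
Take a solution group. Replace each commutation relation between $x$ and $y$ by a new generator $z$ with $z^2=xyz=1$. Split each equation by introducing generators for its partial products, which square to $1$ because their factors commute. The group is now presented by involutions and relations $xyz=1$, where $x,y,z$ are generators or $1$, and need not be distinct.

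A \emph{simplification} sets some generators other than $x_0$ to $1$ and identifies some of the rest, in such a way that each relation $xyz=1$ either involves three distinct generators or has the form $xx1=1$ up to order (allowing $x=1$). There are finitely many simplifications, and each presents a quotient of the solution group. If one of them has only nontrivial generators, then $x_0\ne1$. Conversely, if $x_0\ne1$, then imposing exactly the trivialities and equalities that hold among the generators gives a simplification with only nontrivial generators.

In a simplification, a generator that lies in no triple generates a free factor $\Z_2$, so it is nontrivial and can be deleted. What remains is empty or is a triple system. An algorithm for degeneracy would therefore contradict Theorem \ref{thm:slofstra}.
\end{proof}

\subsection{The Six Channels}

The \emph{exclusion channel} $U_q$ has input and output alphabet $\{0,\dots,q-1\}$. Its output is uniform on the $q-1$ symbols that differ from its input.

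The \emph{wager channel} $W_\lambda$, for an integer $\lambda\ge4$, has inputs $\alpha=(x,y)\in\Z_3\times\Z_3$. We think of $x$ as the symbol being sent and of $y$ as a guess of the symbol it might be confused with, where $y=x$ means no guess. For $x'\ne x$, define
\begin{equation}
\pi((x,y),x')=\begin{cases}1&y=x'\\0&y=x\\-2&\text{otherwise.}\end{cases}
\end{equation}
For inputs $\alpha=(x,y)$ and $\alpha'=(x',y')$, define
\begin{equation}\label{eq:delta}
\Delta(\alpha,\alpha')=\begin{cases}7+\pi(\alpha,x')+\pi(\alpha',x)&x\ne x'\\1&x=x'.\end{cases}
\end{equation}
On input $\alpha$, the channel outputs the set $\{\alpha,\alpha'\}$ with probability $2^{-\lambda\Delta(\alpha,\alpha')}$ for each $\alpha'\ne\alpha$. It outputs $\{\alpha\}$ with the remaining probability, which is at least $1-8\cdot2^{-\lambda}\ge\frac12$. Hence, for all $\alpha,\alpha'$, equal or not,
\begin{equation}\label{eq:wlower}
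W_\lambda(\{\alpha,\alpha'\}\,|\,\alpha)\ge2^{-\lambda\Delta(\alpha,\alpha')}.
\end{equation}

The six channels in Theorem \ref{thm:main} are $U_3$, $U_4$, $U_5$, $W_4$, $W_{32}$ and the noiseless binary channel. In each of them, an output has the same probability under all inputs that can produce it. Thus $\sum_yP(y|x)^{1-\rho}P(y|x')^\rho$ is constant on $(0,1)$, and all six are pairwise reversible.

The next lemma says that guessing brings no gain unless one of the three possible confusions is unlikely.

\begin{lemma}\label{lem:nogain}
Let $\alpha_0,\alpha_1,\alpha_2$ be inputs of a wager channel, and let $(p_0,p_1,p_2)$ be a distribution with all $p_k\ge\frac14$. Then $\sum_{k\in\Z_3}p_k\,\Delta(\alpha_{k+1},\alpha_{k-1})\le7$.
\end{lemma}
\begin{proof}
If two of the inputs have the same first coordinate, the sum is at most $\frac14\cdot1+\frac34\cdot9=7$. Otherwise the sum is $7$ plus a term $p_k-2p_{k'}$ for each input that makes a guess, and each such term is at most $\frac12-2\cdot\frac14=0$.
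\end{proof}

\subsection{List Transmission}

We also need a standard fact about zero-error list decoding (cf.\ \cite{elias}).

\begin{lemma}\label{lem:list}
Let $A$ be a finite set. Using $U_q$ a number of times that depends only on $|A|$ and $q$, one can send an element of $A$ so that the receiver always obtains a list of at most $q-1$ elements containing it. The same holds for $W_\lambda$ with lists of at most two elements.
\end{lemma}
\begin{proof}
For each $q$-element subset of $A$, use $U_q$ once with an encoding that is injective on this subset. The output rules out a member of the subset, so fewer than $q$ elements are compatible with all outputs. For $W_\lambda$, use three-element subsets, noting that each output is compatible with at most two inputs.
\end{proof}

\section{The Network for Theorem \ref{thm:main}}\label{sec:network}

\subsection{Construction}

Fix a triple system $(S,T)$. Define
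\begin{equation}
I=\{(t,g):g\in t\in T\},\qquad\theta_0=\log3+2+|I|+2|T|+|S|,\qquad\kappa=\lceil\theta_0\rceil .
\end{equation}
Each $i\in I$ will index a bit $b_i\in\{\pm1\}$. Call $(g,i)\in S\times I$ a \emph{betting pair} if $i=(t,g')$ with $g\in t$ and $g\ne g'$. The set $J$ of \emph{branches} consists of $\kappa$ distinct copies of every betting pair. We write $j=(g,i)$ when the branch $j$ is a copy of $(g,i)$.

The network $G=G(S,T)$ has the following nodes and edges. In addition, $a_0$ has a noiseless edge to every other node.

\begin{center}
\begin{tabular}{l|l|l}
Node & Noisy incoming edges & Noiseless incoming edges from\\\hline
$s$ (source) & & \\
$a_0$ & $U_4$ from $s$ & \\
$a_1$ & $U_3$ from $s$ & \\
$a_2$ & $U_3$ from $a_1$ & \\
$r_i$, $i\in I$ & $U_3$ from $a_2$ & \\
$h$ & & $a_2$ and all $r_i$, $w_t$, $u_g$\\
$w_t$, $t\in T$ & $U_5$ from $h$ & \\
$u_g$, $g\in S$ & $U_3$ from $h$ & $a_2$, and $w_t$, $r_{(t,g)}$ for all $t\ni g$\\
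$v_j$, $j=(g,i)\in J$ & $W_4$ from $u_g$ & $r_i$\\
$z_j$, $j\in J$ & & $s$ and $v_j$\\
$d$ (destination) & $W_{32}$ from each $z_j$ & $a_1$ and all $v_j$
\end{tabular}
\end{center}

Note that $\theta_0$ is the sum of $\log(q-1)$ over all exclusion edges $U_q$. Each branch has one $W_4$ edge and one $W_{32}$ edge. Since $7(4+32)=252$, we set
\begin{equation}
\theta=\theta_0+252|J| ,
\end{equation}
which is the logarithm of an integer. We will prove the following two bounds.

\begin{theorem}\label{thm:ach}
We have $\rate_{3,G}\ge\theta$, and the inequality is strict if $(S,T)$ is degenerate.
\end{theorem}

\begin{theorem}\label{thm:conv}
If $(S,T)$ is not degenerate, then $\rate_{3,G}\le\theta$.
\end{theorem}

The idea is as follows. Take the messages to be $\Z_3$. Node $a_1$ learns a value $Q\ne m$, which identifies the two messages that the destination may confuse. The nodes $z_j$ know $m$, and can use their wager channels better if they learn about $Q$. The rest of the network is a noisy route for this information. Node $a_2$ learns a value $X\ne Q$, and $r_i$ learns a value $Y_i=X+b_i$. Node $u_g$ knows $X$, and can convey it to $v_{(g,i)}$ more reliably if it can predict $b_i$.

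For the exponent to stay at $\theta$, the noise must therefore keep $u_g$ uncertain about $b_i$ for every betting pair $(g,i)$. However, $h$ can always narrow its own state down to two candidates at $u_g$ and four at $w_t$. Exchanging the two candidates at $u_g$ is then an involution, and the limit of four forces the three involutions of a triple to have product $1$. The uncertainty can thus be maintained only if $\Gamma$ has an action in which every generator is nontrivial.

\subsection{Reduction to Three Messages}

\begin{lemma}\label{lem:three}
For $G=G(S,T)$ and every $M\ge3$, we have $\rate_{M,G}=\rate_{3,G}=E_G(0)$.
\end{lemma}
\begin{proof}
Keeping the three messages with the smallest conditional error probabilities gives $\pe(n,3,G)\le\pe(n,M,G)$.

For the other direction, $s$ and $d$ maintain a common set of candidate messages. While this set has at least four elements, $s$ divides it into four nearly equal parts and sends $a_0$ the index of the part containing $m$. Node $a_0$ forwards its output to $s$ and $d$, who discard the corresponding part. Each round removes at least a seventh of the candidates and never removes $m$. So at most three candidates remain after $C\log M$ steps, for an absolute constant $C$, and
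\begin{equation}
\pe(n+\lceil C\log M\rceil,M,G)\le\pe(n,3,G).
\end{equation}
The extra steps are a vanishing fraction of the block length, both for fixed $M$ and as $R\to0$.
\end{proof}

By Theorems \ref{thm:ach} and \ref{thm:conv} and Lemma \ref{lem:three}, each of $\rate_{M,G}$ and $E_G(0)$ is at least $\theta$, with equality exactly when $(S,T)$ is not degenerate. Theorem \ref{thm:main} now follows from Lemma \ref{lem:triple}, with $N=2^\theta$.

\section{Proof of Theorem \ref{thm:ach} (Main Achievability Bound)}\label{sec:ach}

We first study a finite game played by the nodes $h$, $w_t$ and $u_g$, and then turn a gain in this game into a gain in the exponent.

\subsection{A Betting Game}

Let $\Omega_0=\{\pm1\}^I$. Given $\Omega_k$, let $\Omega_{k+1}$ be the set of tuples
\begin{equation}
\big(\omega,(L_t)_{t\in T},(L_g)_{g\in S}\big),
\end{equation}
where $\omega\in\Omega_k$, and the \emph{lists} $L_t,L_g\subseteq\Omega_k$ all contain $\omega$ and satisfy $|L_t|\le4$ and $|L_g|\le2$. An element of $\Omega_k$, called a \emph{record}, thus consists of a vector $b\in\Omega_0$ and $k$ rounds of lists. Its \emph{$t$-view} is the sequence of its lists $L_t$. Its \emph{$g$-view} consists of its lists $L_g$, together with the $t$-view and the bit $b_{(t,g)}$ for every $t\ni g$. We use the same terms for records with infinitely many rounds.

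A \emph{bet} on the branch $j=(g,i)$ is a pair $(c,\sigma)$ with $c\in\{\pm1\}$ and \emph{stake} $\sigma\in[0,1]$. Its \emph{score} is $\sigma$ if $c=b_i$, and $-10\sigma$ otherwise. Put $\delta=1/(20|J|)$.

\begin{lemma}\label{lem:bet}
Suppose that $(S,T)$ is degenerate. Then there are $k\ge1$, $\epsilon\in(0,\frac14)$ and, for each branch $j=(g,i)$, a rule that chooses a bet from the $g$-view, such that all stakes are rational and at most $\delta$, and the scores sum to at least $\epsilon$ on every record in $\Omega_k$.
\end{lemma}
\begin{proof}
Call a set $C$ of records \emph{ambiguous} if, for every $\omega\in C$ and every betting pair $(g,i)$, some $\omega'\in C$ has the same $g$-view as $\omega$ and the opposite value of $b_i$. We call $\omega'$ a witness. Unions of ambiguous sets are ambiguous, so $\Omega_k$ has a largest ambiguous subset $C_k$. Deleting the last round preserves ambiguity, and hence maps $C_{k+1}$ into $C_k$.

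We claim that some $C_k$ is empty. Suppose not. By K\"onig's lemma, the set $C_\infty$ of infinite records whose truncations all lie in the sets $C_k$ is nonempty. It is also ambiguous. Indeed, given $\omega\in C_\infty$ and $(g,i)$, the witnesses in $C_k$ for the truncations of $\omega$ form nonempty finite sets that are mapped into one another by truncation, and K\"onig's lemma applies again.

At most two infinite records share a $g$-view. Otherwise three of them would have distinct truncations in some $\Omega_k$, all lying in the common list $L_g$ of round $k+1$. Similarly, at most four infinite records share a $t$-view. So each $\omega\in C_\infty$ has exactly one partner $\phi_g(\omega)\in C_\infty\setminus\{\omega\}$ with the same $g$-view, and $\phi_g$ is an involution without fixed points. This partner is the witness for every betting pair $(g,i)$. Consequently, for $t\ni g$, the map $\phi_g$ preserves the $t$-view and the bit $b_{(t,g)}$, and flips $b_{(t,g')}$ for both $g'\in t\setminus\{g\}$.

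Let $t=\{g,g',g''\}$. The records $\omega$, $\phi_g(\omega)$, $\phi_{g'}(\omega)$ and $\phi_{g''}(\omega)$ have the same $t$-view and four different values of $(b_{(t,g)},b_{(t,g')})$, so they are the only records with this $t$-view. The record $\phi_g\phi_{g'}\phi_{g''}(\omega)$ also has this $t$-view, and it agrees with $\omega$ in those two bits, each having been flipped twice. It therefore equals $\omega$. Thus $g\mapsto\phi_g$ defines an action of $\Gamma$ in which every generator is nontrivial. This contradicts degeneracy and proves the claim.

Choose $k\ge1$ with $C_k=\emptyset$. No nonempty subset of $\Omega_k$ is ambiguous, so we can repeatedly remove a record that lacks a witness among those remaining. This gives an ordering $\omega^1,\omega^2,\dots$ of $\Omega_k$ and branches $j_1,j_2,\dots$ with the following property: if $j_p=(g,i)$, then every $\omega^{p'}$ with $p'\ge p$ that has the same $g$-view as $\omega^p$ also has the same $b_i$.

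The rule for the branch $j=(g,i)$ is to find the least $p$ such that $j_p=j$ and $\omega^p$ has the observed $g$-view, and to bet $(b_i(\omega^p),\delta^p)$. If there is no such $p$, the stake is zero. Let the true record be $\omega^{p^*}$. Every bet placed with $p\le p^*$ is correct, and the branch $j_{p^*}$ places such a bet. The total score is therefore at least
\begin{equation}
\delta^{p^*}-10|J|\,\delta^{p^*+1}=\tfrac12\delta^{p^*},
\end{equation}
and we can take $\epsilon=\frac12\delta^{|\Omega_k|}$.
\end{proof}

If $(S,T)$ is not degenerate, we take $k=1$, $\epsilon=0$ and all stakes zero. In both cases we call these bets the \emph{small bets}. It remains to show that $\rate_{3,G}\ge\theta+4\epsilon$.

\subsection{Description of the Block Protocol}

Let $m\in\Z_3$, and let $B$ be a large integer. Only finitely many rational fractions of $B$ occur below, and we choose $B$ so that all of them are integers. Constants in $O(\cdot)$ do not depend on $B$. A \emph{repetition} sends the same input $B$ times over an exclusion edge.

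{\bf Step 1 (three-valued symbols).} The source repeats $m$ to $a_0$ and to $a_1$. Node $a_1$ repeats its first output $Q$ to $a_2$. Node $a_2$ repeats its first output $X$ to every $r_i$. Let $Y_i$ be the first output at $r_i$, and let $b_i=Y_i-X\in\{\pm1\}$, with arithmetic in $\Z_3$. Each of these receivers sends its first output and the set of symbols that it saw along all of its noiseless outgoing edges. Let $D\subseteq\Z_3$ be the set of symbols that $a_2$ did not see, so that $Q\in D$ and $X\notin D$.

We call the repetition to $a_0$ \emph{stuck} if all of its outputs are $3$. We call any other repetition of this step stuck if all of its outputs are equal.

{\bf Step 2 (lists).} Node $h$ now knows $b$. In each of $k$ rounds, it sends its current record to every $w_t$ and $u_g$ using Lemma \ref{lem:list}. These nodes return their lists to $h$, which extends the record, and $w_t$ also passes its list to $u_g$ for $g\in t$. At the end, $u_g$ knows the $g$-view of a record in $\Omega_k$.

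{\bf Step 3 (checks).} For each $g$, fix one betting pair $(g,i)$. Node $h$ repeats $b_i$, encoded in $\{0,1\}$, to $u_g$. This repetition is stuck if all outputs are $2$. For each $t=\{g,g',g''\}$, with a fixed order, $h$ repeats $(b_{(t,g)},b_{(t,g')})$, encoded in $\{0,1,2,3\}$, to $w_t$. This repetition is stuck if all outputs are $4$. Node $w_t$ passes the set of symbols that it saw to $u_g$, $u_{g'}$ and $u_{g''}$.

Let $F_g$ be the set of vectors in the first-round list of $u_g$ that agree with $b_{(t,g)}$ for all $t\ni g$, and are compatible with the outputs of this step at $u_g$ and at $w_t$ for $t\ni g$. Then $b\in F_g$ and $|F_g|\le2$.

{\bf Step 4 (bets).} For each branch $j=(g,i)$, node $u_g$ chooses a bet $(c,\sigma)$ by the first rule that applies:
\begin{itemize}
\item[(a)] If $D$ is a singleton, so that $u_g$ knows $Q$, it bets $(X-Q,1)$.
\item[(b)] If all vectors in $F_g$ agree in coordinate $i$, it bets $(b_i,1)$.
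\item[(c)] Otherwise it places the small bet.
\end{itemize}
It sends the \emph{report} $(X,D,c,\sigma)$ to $v_j$ using Lemma \ref{lem:list}. Here the set of possible reports consists of the tuples with $X\notin D$ and with $\sigma$ among the finitely many possible stakes. It then sends $\sigma B$ copies of the input $(X,X-c)$, followed by $(1-\sigma)B$ copies of $(X,X)$.

Node $v_j$ discards a report from its list if $r_i$ saw the report's first entry, or if the report's length-$B$ word is incompatible with the outputs. At most two reports remain, and the true report is among them.

{\bf Step 5 (tips).} For a report $(X,D,c,\sigma)$, true or not, define
\begin{equation}
\beta=\begin{cases}\sigma&c=Y_i-X\\-2\sigma&\text{otherwise,}\end{cases}\qquad\qquad\ell=\max(0,-\beta).
\end{equation}
Node $v_j$ can compute these numbers. It chooses a \emph{tip} $(y,\tau)\in\Z_3\times[0,1]$, which asserts that $Q\ne y$, by the first rule that applies:
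\begin{itemize}
\item[(i)] If $a_0$ saw a symbol in $\Z_3$, let $x$ be the least such symbol. The tip is $(x+1,1)$.
\item[(ii)] If some $y$ lies outside the set $D$ of every remaining report, the tip is $(y,1)$.
\item[(iii)] Otherwise two reports remain, and their first entries differ. Let their values of $\ell$ be $\ell_1\le\ell_2$. Then $y$ is the first entry of the report with value $\ell_1$, and $\tau=(\ell_2-\ell_1)/8$.
\end{itemize}
Node $v_j$ sends the tip to $z_j$ and $d$, and the source sends $m$ to $z_j$. Then $z_j$ sends $\tau B$ copies of $(m,y)$ to $d$, followed by $(1-\tau)B$ copies of $(m,m)$.

The destination \emph{eliminates} a message if $a_0$ or $a_1$ saw it as an output, or if on some branch the word that $z_j$ would send for this message is incompatible with the outputs. The true message is never eliminated.

\subsection{Analysis of the Protocol}

Fix the true message $m$ and another message $m'$. Let $\calA$ be the event that neither $a_0$ nor $a_1$ sees $m'$. Outside $\calA$, the message $m'$ is eliminated. On $\calA$, the repetition to $a_1$ is stuck and $\{m,m',Q\}=\Z_3$.

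Condition on an outcome of Steps 1--3 in $\calA$. This fixes all bets, and the branches are conditionally independent because they use different noisy edges. Let $\psi_j=1$ if rule (iii) has conditional probability zero on the branch $j$. Otherwise let $\psi_j$ be the score of the bet on $j$.

\begin{lemma}\label{lem:branch}
The conditional probability that the branch $j$ does not eliminate $m'$ is at most $2\cdot2^{-B(252+4\psi_j)}$.
\end{lemma}
\begin{proof}
For a tip $(y,\tau)$, let $\gamma=\tau$ if $y\ne Q$, and $\gamma=-4\tau$ if $y=Q$. By \eqref{eq:delta}, $\Delta((m,y),(m',y))$ is $8$ in the first case and $3$ in the second. So, given the tip, $m'$ survives the branch with probability
\begin{equation}\label{eq:top}
2^{-32B(7+\gamma)}.
\end{equation}
Under rule (i), the symbol seen by $a_0$ is $Q$. Under rule (ii), $y$ lies outside the true set $D$, which contains $Q$. In both cases $\gamma=1$, and \eqref{eq:top} equals $2^{-B(252+4)}\le2^{-B(252+4\psi_j)}$.

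It remains to bound the contribution of rule (iii) when this rule can occur. Condition also on the list of reports. Rule (iii) requires a rival report whose first entry $X'$ is neither $X$ nor $Y_i$, so that $X'=X-b_i$. Write $\beta,\ell$ for the true report and $c',\beta',\ell'$ for the rival. The guess $X-c$ equals $X'$ exactly when $c=Y_i-X$, and the guess $X'-c'$ equals $X$ exactly when $c'=Y_i-X'$. By \eqref{eq:delta}, the rival's word is therefore compatible with the outputs with probability $2^{-4B(7+\beta+\beta')}$. Multiplying by \eqref{eq:top}, we see that rule (iii) contributes at most
\begin{equation}
2^{-B(252+4(\beta+\beta'+8\gamma))}.
\end{equation}
Note that $\beta'\ge-\ell'$. If $\ell\le\ell'$, then $y=X\ne Q$ or $\tau=0$, so $8\gamma=\ell'-\ell$. If $\ell>\ell'$, then $8\gamma\ge-4(\ell-\ell')$. In both cases,
\begin{equation}
\beta+\beta'+8\gamma\ge\beta-4\ell .
\end{equation}
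The right-hand side is $\sigma$ for a correct bet and $-10\sigma$ for a wrong one, so it equals $\psi_j$.
\end{proof}

\begin{lemma}\label{lem:sum}
On $\calA$, we have $\sum_j\psi_j\ge\epsilon$ if every repetition is stuck, and $\sum_j\psi_j\ge\kappa-\frac12$ otherwise.
\end{lemma}
\begin{proof}
We first check that $\psi_j=1$ under rules (a) and (b). Under (b), the bet is correct and has stake $1$. Under (a), the same holds unless $X'=X-b_i$ differs from $Q$. In that case $X'$ lies outside the true set $D=\{Q\}$, and also outside the set $D$ of any report with first entry $X'$, so rule (iii) cannot occur.

It follows that each $\psi_j$ is at least the score of the small bet on $j$. This proves the first claim, and shows that $\psi_j\ge-10\delta$ for all $j$. Since $10\delta|J|=\frac12$, the second claim follows once we find a betting pair whose $\kappa$ copies all have $\psi_j=1$. We distinguish cases according to the receiver of a repetition that is not stuck.
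\begin{itemize}
\item If it is $a_0$, rule (i) applies on every branch.
\item If it is $a_2$, rule (a) applies on every branch.
\item If it is $r_i$, then on each branch $(g,i)$ all remaining reports have first entry $X$, so rule (iii) cannot occur.
\item If it is $u_g$, then all vectors in $F_g$ agree in the repeated bit $b_i$, so (a) or (b) applies to $(g,i)$.
\item If it is $w_t$, with $t=\{g,g',g''\}$, suppose that neither (a) nor (b) applies to any betting pair. Then each of $F_g,F_{g'},F_{g''}$ contains exactly one vector besides $b$. Among the three bits indexed by $t$, this vector agrees with $b$ in the bit of its own generator and differs in the other two. The three vectors therefore take all three wrong values of $(b_{(t,g)},b_{(t,g')})$. But $w_t$ has ruled out one of these values, a contradiction.\qedhere
\end{itemize}
\end{proof}

Each exclusion edge $U_q$ carries exactly one repetition. Given the past, it is stuck with probability at most $2(q-1)^{-B}$. Hence all repetitions are stuck with probability $O(2^{-B\theta_0})$. By Lemmas \ref{lem:branch} and \ref{lem:sum}, the probability that $m'$ survives the block is at most
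\begin{equation}\label{eq:block}
O\big(2^{-B(\theta_0+252|J|+4\epsilon)}\big)+O\big(2^{-B(252|J|+4\kappa-2)}\big)=O\big(2^{-B(\theta+4\epsilon)}\big),
\end{equation}
where we used $4\kappa-2\ge\theta_0+1\ge\theta_0+4\epsilon$.

\subsection{Chaining the Blocks}

A block is a fixed sequence of $O(1)$ transmissions, each over one edge and of fixed length, and it uses every edge at most $B+O(1)$ times in total. Divide time into frames of length $B+O(1)$. For all $k$ and $p$, carry out the $p$-th transmission of the $k$-th block in frame $k+p$, giving disjoint time slots to transmissions that share an edge. In $n$ steps we complete $n/(B+O(1))-O(1)$ blocks, and these are independent given $m$.

The destination outputs a message that no block has eliminated. An error requires one of the two wrong messages to survive every block, so \eqref{eq:block} gives
\begin{equation}
\rate_{3,G}\ge\frac{B(\theta+4\epsilon)-O(1)}{B+O(1)}.
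\end{equation}
Letting $B\to\infty$ proves Theorem \ref{thm:ach}.

\section{Proof of Theorem \ref{thm:conv} (Main Converse Bound)}\label{sec:conv}

Suppose that $(S,T)$ is not degenerate, and fix any protocol with three messages and $n$ steps. We construct a family of executions indexed by a space on which $\Gamma$ acts, and then find a sufficiently likely erroneous execution by averaging.

\subsection{A Measure-Preserving Action}

For $t\in T$, the set $H_t=\{1\}\cup t$ is a subgroup of $\Gamma$ of order four, since equality of two members of $t$ would make the third trivial. Let $\Xi$ be the set of families $\xi=(\xi_t)_{t\in T}$ of functions $\xi_t:\Gamma\to H_t$ satisfying
\begin{equation}
\xi_t(g\eta)=g\,\xi_t(\eta)\qquad(g\in H_t,\ \eta\in\Gamma).
\end{equation}
There are four choices for $\xi_t$ on each coset $H_t\eta$. Let $\mu$ be the probability measure under which all these choices are independent and uniform. The group acts on $\Xi$ by $(\eta\xi)_t(\eta')=\xi_t(\eta'\eta)$. Right multiplication permutes the cosets, so this action preserves $\mu$.

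Let $b_{(t,g)}(\xi)=1$ if $\xi_t(1)\in\{1,g\}$, and $b_{(t,g)}(\xi)=-1$ otherwise. For $g\in t$ we have $(g\xi)_t(1)=g\,\xi_t(1)$, and hence
\begin{equation}\label{eq:flip}
b_{(t,g)}(g\xi)=b_{(t,g)}(\xi),\qquad b_i(g\xi)=-b_i(\xi)\ \text{ for every betting pair }(g,i).
\end{equation}

\subsection{A Family of Executions}

A \emph{scenario} is a tuple $(m,Q,X,\xi)\in\Z_3^3\times\Xi$ with $Q\ne m$ and $X\ne Q$. Put $Y_i=X+b_i(\xi)$. In each scenario we give the nodes the following \emph{labels}, where $j=(g,i)$:
\begin{center}
\begin{tabular}{l|l@{\qquad\qquad}l|l}
Node & Label & Node & Label\\\hline
$s$ & $m$ & $w_t$ & $(X,H_t\xi)$\\
$a_0$ & constant & $u_g$ & $(X,\{\xi,g\xi\})$\\
$a_1$ & $Q$ & $v_j$ & $(Y_i,\{\xi,g\xi\})$\\
$a_2$ & $X$ & $z_j$ & $(m,Y_i,\{\xi,g\xi\})$\\
$r_i$ & $Y_i$ & $d$ & $(Q,X,\xi)$\\
$h$ & $(X,\xi)$ & &
\end{tabular}
\end{center}
The labels have three properties:
\begin{itemize}
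\item On a noiseless edge, the receiver's label determines the sender's label. For the edge $r_{(t,g)}\to u_g$ this follows from \eqref{eq:flip}, and for the others it is immediate.
\item On an exclusion edge $U_q$, the receiver's label leaves at most $q-1$ candidates for the sender's label. There are three at $a_0$, four at $w_t$, and two at each of $a_1,a_2,r_i,u_g$.
\item On a wager edge, the receiver's label leaves two candidates. They are $(Y_i\pm1,\{\xi,g\xi\})$ on $u_g\to v_j$, and $(Q\pm1,Y_i,\{\xi,g\xi\})$ on $z_j\to d$.
\end{itemize}

By induction on time, we assign an execution to each scenario so that \emph{the history of every node depends only on its label}. This holds initially, since only the source holds $m$. If it holds up to some time, then the next input on each edge depends only on the sender's label. We choose the next outputs as follows:
\begin{itemize}
\item On a noiseless edge, the output is the input.
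\item On an exclusion edge, it is the least symbol that none of the candidates would send.
\item On a wager edge, it is $\{\alpha,\alpha'\}$, where $\alpha,\alpha'$ are the inputs that the two candidates would send.
\end{itemize}
Each output depends only on the receiver's label, which completes the induction. The same induction shows that each symbol is determined by $m,Q,X$ and finitely many coordinates of $\xi$, so all quantities below are measurable.

At time $\nu$, let $\Delta_{j,\nu}$ be the value of $\Delta(\alpha,\alpha')$ on $u_g\to v_j$, and let $\Delta'_{j,\nu}$ be its value on $z_j\to d$. Every chosen output of $U_q$ has probability $1/(q-1)$. Together with \eqref{eq:wlower}, this shows that given $m$, the execution has probability at least $2^{-C}$, where
\begin{equation}\label{eq:cost}
C=C(Q,X,\xi)=n\theta_0+\sum_{\nu=1}^n\sum_{j\in J}\big(4\Delta_{j,\nu}+32\Delta'_{j,\nu}\big).
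\end{equation}
This quantity does not depend on $m$, because its terms are determined by the labels of the nodes $v_j$ and $d$.

\subsection{Averaging}

Let $(Q,X)$ be uniform over the six pairs of distinct elements of $\Z_3$, and let $\xi\sim\mu$ independently. Fix $j=(g,i)$ and $\nu$. Since $g$ preserves $\mu$, we may generate $\xi$ by drawing $\xi^0\sim\mu$ and then choosing between $\xi^0$ and $g\xi^0$ with a fair coin. Condition on $\xi^0$. This fixes the set $\{\xi,g\xi\}$, and by \eqref{eq:flip}, $b_i(\xi)$ is a uniform sign independent of $(Q,X)$.

The input on $u_g\to v_j$ is now a function $\alpha_X$ of $X$ alone, and $\Delta_{j,\nu}=\Delta(\alpha_{Y_i+1},\alpha_{Y_i-1})$. Since $Y_i$ is uniform, Lemma \ref{lem:nogain} gives $\mathbb E[\Delta_{j,\nu}]\le7$.

Next, condition on $Y_i$ as well. The input on $z_j\to d$ is then a function $\alpha'_m$ of $m$ alone, and $\Delta'_{j,\nu}=\Delta(\alpha'_{Q+1},\alpha'_{Q-1})$. Conditionally, $X$ is uniform on $\{Y_i\pm1\}$, and given $X$, the value $Q$ is uniform on $\{X\pm1\}$. So $Q$ takes the values $Y_i,Y_i+1,Y_i-1$ with probabilities $\frac12,\frac14,\frac14$, and Lemma \ref{lem:nogain} gives $\mathbb E[\Delta'_{j,\nu}]\le7$.

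Substituting into \eqref{eq:cost}, we obtain $\mathbb E[C]\le n\theta$, so some $(Q,X,\xi)$ has $C\le n\theta$. In the two corresponding scenarios, with $m=Q\pm1$, the destination has the same label and hence makes the same guess. It errs in at least one of them. Therefore
\begin{equation}
\pe(n,3,G)\ge\tfrac13\,2^{-n\theta}
\end{equation}
for every $n$, which proves Theorem \ref{thm:conv}.

\section{Further Results}

\subsection{Nonexistence of Formulas}\label{sec:formula}

We prove Corollary \ref{cor:formula}. The networks $G(S,T)$ have finite exponents, by the converse in \cite[Thm.~2]{maxflow}: no noiseless edge leaves the set consisting of $s$ and the nodes $z_j$, so the two-message maxflow is finite.

The Bhattacharyya distance between distinct inputs is $\log\frac{q-1}{q-2}$ for $U_q$, and is an integer for $W_\lambda$. Hence $\theta$ and all finite distances of the six channels lie in $\Z+\Z\log3$. Given an algebraic formula for the exponent, Tarski's quantifier elimination \cite{tarski} turns the statement that the exponent equals $\theta$ into finitely many sign conditions on rational polynomials evaluated at $\log3$. This number is computable, and it is transcendental by the Gelfond--Schneider theorem. No nonzero polynomial among them vanishes there, so each sign can be found by numerical approximation. We could then decide degeneracy, contradicting Lemma \ref{lem:triple}.

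Under Schanuel's conjecture, the first-order theory of $(\mathbb R,+,\times,<,\exp)$ is decidable \cite{mw}, and the second statement follows in the same way. This route from undecidability to the absence of finite-letter formulas was used for channels with memory in \cite{agarwal}.

\subsection{Approximation for Acyclic Networks}\label{sec:acyclic}

We prove Theorem \ref{thm:acyclic}. Let $A$ be the set of nodes reachable from $s$ along edges that have two inputs with no common output. If $d\in A$, then the error probability is zero for large $n$, and the limit is infinite. Assume from now on that $d\notin A$, and let $p_{\min}$ be the least positive transition probability.

Fix an integer $L$ and a rational $\epsilon>0$. A \emph{scheme of length $B$} has $L$ frames. In each frame the nodes act in topological order, and each sends a length-$B$ word on every outgoing edge, based on everything it has received, including in the current frame. Let $2^{-LB\,e(B)}$ be the least error probability of such a scheme. Every protocol with $LB$ steps is a scheme, and every scheme can be run in $(L+|V|)B$ steps by delaying each node according to its position in the order. Thus
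\begin{equation}\label{eq:sandwich}
\pe((L+|V|)B,M,G)\le2^{-LB\,e(B)}\le\pe(LB,M,G).
\end{equation}
For two messages, we can construct executions of positive probability that look the same at all nodes outside $A$, by choosing a common output on each edge leaving $A$. Hence
\begin{equation}\label{eq:finite}
e(B)\le|E|\log(1/p_{\min})+\log M .
\end{equation}

Call a scheme \emph{$K$-simple} if the following holds for each edge and frame: the word sent is a row of a fixed $K\times B$ matrix, and the receiver uses the output block only through its joint type with the columns of this matrix. Define $e_K(B)\le e(B)$ by restricting to such schemes.

\begin{lemma}\label{lem:simple}
There is a computable $K$, independent of $B$, such that $e_K(B)\ge e(B)-|E|\epsilon$ for all $B$.
\end{lemma}
\begin{proof}
We modify the nodes of an optimal scheme in topological order. Suppose that each edge entering $v$ carries at most $K'$ different words in each frame. For one such edge and frame, call two output blocks equivalent if, under each of these words, their likelihoods $p$ give the same value of $\lfloor-\log p/(\epsilon B)\rfloor$, with $\infty$ allowed. There are at most $(2+\epsilon^{-1}\log(1/p_{\min}))^{K'}$ classes, and the class of a block is determined by its joint type.

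Choose a uniformly random representative of each class, independently for all incoming edges and frames, and let $v$ replace each received block by its representative. Averaged over this choice, each likelihood is replaced by its mean over the class, so it grows by a factor of at most $2^{\epsilon B}$. For some fixed choice of representatives, the error probability therefore grows by at most this factor per incoming edge and frame.

The actions of $v$ now depend only on the classes, and on $m$ if $v=s$. So the number of words that $v$ uses has a computable bound independent of $B$. Earlier nodes are unaffected, and we continue with the next node.
\end{proof}

\begin{lemma}\label{lem:length}
There is a computable $B_0$ such that $|e_K(B)-e_K(B')|\le\epsilon$ for all $B,B'\ge B_0$.
\end{lemma}
\begin{proof}
All implied constants in this proof are computable from $G,M,L,K$. A \emph{run} of a $K$-simple scheme consists of a message and a joint type for each edge and frame. It determines the rows sent and the final guess. Its \emph{cost} is the sum, over edges $e$ and frames, of
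\begin{equation}
\sum_{c,y}\hat P(c,y)\log\frac{\hat P(y|c)}{P_e(y|c_k)},
\end{equation}
where $\hat P$ is the joint type, $c$ ranges over columns, and $k$ is the row sent. There are polynomially many runs, and by the method of types each has probability $2^{-B\cdot\text{cost}}$ up to a polynomial factor. So $-\frac1B$ times the logarithm of the error probability is within $O(\frac{\log B}B)$ of the least cost of an erroneous run.

Take an optimal $K$-simple scheme of length $B$. For large $B_0$, we can replace each matrix by a $K\times B'$ matrix with the same set of distinct columns, changing their frequencies by $O(1/B_0)$. A node that receives a block of length $B'$ rounds each conditional type $\hat P(\cdot|c)$ to one that is feasible for the old matrix, without enlarging its support, and then acts as in the old scheme. The new scheme is $K$-simple.

An erroneous run of the new scheme with finite cost rounds to an erroneous run of the old scheme with the same rows. The latter has finite cost because no support was enlarged. The joint types differ by $O(1/B_0)$, so the costs differ by $O(\frac{\log B_0}{B_0})$. Hence $e_K(B')\ge e_K(B)-O(\frac{\log B_0}{B_0})$, and the same holds with $B$ and $B'$ exchanged.
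\end{proof}

Let $e^*=e_K(B_0)$. Since $\pe(n,M,G)$ is nonincreasing in $n$, \eqref{eq:sandwich} and the two lemmas show that every limit point of $-\frac1n\log\pe(n,M,G)$ lies in the interval
\begin{equation}
\Big[\frac L{L+|V|}(e^*-\epsilon),\ \ e^*+(|E|+1)\epsilon\Big].
\end{equation}
By \eqref{eq:finite}, its length tends to zero as $L\to\infty$ and $\epsilon\to0$, so the limit exists and is finite. For rational channels, $e^*$ can be computed by searching over finitely many schemes. This proves Theorem \ref{thm:acyclic}.

\end{document}
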